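\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newcommand{\Pry}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\Id}{\mathrm{Id}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{note}[theorem]{Note}

\begin{document}
\title{Adjacency or Laplacian? An exact criterion for spectral partitioning in block models and nonparametric models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when spectral partitioning of a random graph makes fewer errors with the adjacency matrix than with the normalized Laplacian. For any positive continuous edge kernel, and expected degrees from logarithmic to linear, we prove a large deviation principle for the rows of both embeddings. It gives the exact error exponent of each procedure, apart from a finite list of coincidences for the Laplacian in dense block models and matching bounds that we leave open for dense nonparametric kernels. The resulting criterion disagrees with the Gaussian surrogate now in use. With least squares clustering, the adjacency matrix is at least as good in every planted partition model that is not very dense, and it is strictly better if the two smallest blocks differ in size. The Laplacian is strictly better in every sparse rank-one model. With the best rounding rule, the two matrices tie in every full-rank block model, while only the Laplacian is optimal in sparse degree-corrected models.
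\end{abstract}

\section{Background and overview}

Spectral partitioning embeds the vertices of a graph by the leading eigenvectors of a matrix and then clusters the embedded points. The matrix is usually the adjacency matrix or the normalized Laplacian. Fishkind et al.~\cite{FSTVP} proved consistency of the adjacency procedure in the stochastic block model with unknown parameters. They ended with two problems: to find an exact criterion on the parameters that says which matrix misassigns fewer vertices, and to obtain results when the block model does not hold. In this article we give the criterion, by an analysis that is valid in the nonparametric model of Bickel and Chen \cite{BC}.

The first problem has been studied through variances and Gaussian limits. Sarkar and Bickel \cite{SB} compared within-block spreads for two blocks. Tang and Priebe \cite{TP} proved a central limit theorem for the Laplacian embedding and proposed comparing the Chernoff informations of the limiting Gaussians. On that basis Cape et al.~\cite{CTP} concluded that sparse graphs favor the Laplacian, and Priebe et al.~\cite{Two} explained why the two matrices can reveal different structures. Park and Hao \cite{PH} recently extended the Gaussian comparison to a continuum of normalizations. These comparisons are surrogates. When degrees are of order $d$, a central limit theorem describes relative fluctuations of order $d^{-1/2}$, but a misassignment requires a fluctuation of order one.

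True error rates are known in special models. For two symmetric blocks, the exact recovery threshold is attained by the adjacency matrix (Abbe et al.~\cite{AFWZ}) and by the Laplacian (Deng et al.~\cite{DLS}). Lei \cite{Lei} gives entrywise bounds and sufficient conditions in more general models. The closest result to ours is that of Zhang \cite{Zhang}, who found the exact exponent of a trimmed adjacency procedure in planted partition models with unequal blocks. He allows sparser graphs than we do and weights the eigenvectors differently, and he treats neither the Laplacian nor general block matrices. For procedures that add a likelihood step to the spectral one, see Zhou \cite{Zhou}.

We find the exponents of both procedures for general parameters (Theorem~\ref{main}). We then compare them, first for least squares clustering (Theorem~\ref{ls}) and then for the best rounding rule (Theorem~\ref{best}), which is what the Gaussian surrogate is meant to describe. In both cases the surrogate can give the wrong answer. The proof adapts the leave-one-out method of \cite{AFWZ,DLS}. What we need from it is an approximation that fails with probability smaller than $e^{-Cd}$ for every $C$, so that it remains valid on the rare events that cause misassignments.

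Section~\ref{model} describes the model and states the main theorem. Section~\ref{anc} proves the large deviation principle, and Section~\ref{pf} proves the main theorem. Sections~\ref{secls} and~\ref{secbest} compare the two matrices. An example and a discussion follow.

\section{The model, the spectral partitioning procedures, and their error exponents}\label{model}

\subsection{The model}

Let $\Omega$ be a compact metric space and $\rho$ a probability measure on $\Omega$ with full support. Let $W:\Omega^2\to(0,\infty)$ be continuous and symmetric. The \emph{blocks} are defined by a continuous surjection $\tau:\Omega\to\{1,\ldots,K\}$, with $K\geq2$.

Vertex $i$ has a position $\xi_i\in\Omega$, and the empirical measure of $\xi_1,\ldots,\xi_n$ converges weakly to $\rho$. If the positions are drawn independently from $\rho$, we condition on them. The adjacency matrix $A$ is symmetric with zero diagonal, and its entries above the diagonal are independent with
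\[
\Pry[A_{ij}=1]=s_nW(\xi_i,\xi_j).
\]
We assume that $s_n\to s\geq0$, that $s\max W<1$, and that $d:=ns_n\geq c_0\log n$ for some $c_0>0$. The model is \emph{sparse} if $s=0$ and \emph{dense} otherwise. The expected degree at position $x$ is asymptotic to $d\,t(x)$, where $t(x):=\int W(x,y)\,d\rho(y)$.

A \emph{block model} is the case $\Omega=\{1,\ldots,K\}$, $\tau(k)=k$, where $W$ is a matrix $B$ with distinct rows. There we write $\rho_k$ and $t_k$. The fixed-parameter setting of \cite{FSTVP} is $s_n=1$.

\subsection{The spectral partitioning procedures}

Let $g:[0,\infty)\to(0,\infty)$ be bounded and Lipschitz. Put $g_i:=g(\deg_i/d)$ and
\[
N_{ij}:=g_iA_{ij}g_j/d .
\]
The \emph{adjacency procedure} takes $g\equiv1$. The \emph{Laplacian procedure} takes $g(u)=\max(u,\eta)^{-1/2}$, so that $N_{ij}=A_{ij}/\sqrt{\deg_i\deg_j}$ unless some degree is below $\eta d$. The floor $\eta>0$ is a sufficiently small constant, and it makes the procedure well defined when there are isolated vertices. The exponent does not depend on $\eta$ (Section~\ref{pf}), and Note~\ref{plain} treats the Laplacian without a floor.

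Let the diagonal matrix $\Sigma$ hold the $R$ eigenvalues of $N$ of largest modulus, and let $U\in\R^{n\times R}$ hold corresponding orthonormal eigenvectors. As in \cite{FSTVP}, cluster the rows of $X:=\sqrt n\,U|\Sigma|^{1/2}$ into at most $K$ clusters by least squares. Let $\Err_n$ be the number of misassigned vertices, minimized over relabelings of the clusters.

The population counterpart of $N$ is the kernel $H(x,y):=g(t(x))W(x,y)g(t(y))$ on $L^2(\rho)$. Let its eigenvalues be $\lambda_j$, in order of decreasing modulus and padded with zeros, and let $\phi_j$ be orthonormal eigenfunctions. For $j\le R$ put
\[
z_j(x):=|\lambda_j|^{1/2}\phi_j(x),\qquad f_j(x):=g(t(x))\,\mathrm{sgn}(\lambda_j)\,|\lambda_j|^{-1/2}\phi_j(x),
\]
and regard $\phi$, $z$ and $f$ as row vectors in $\R^R$. We make two assumptions.
\begin{itemize}
\item[(A1)] $|\lambda_R|>|\lambda_{R+1}|$.
\item[(A2)] The centers $c_1,\ldots,c_K$ minimizing $\int\min_k\|z-c_k\|^2d\rho$ are unique up to order, and each $z(x)$ is strictly closer to $c_{\tau(x)}$ than to the other centers.
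\end{itemize}
Thus (A2) says that the procedure finds the blocks when there is no noise.

In a block model we take $R=\mathrm{rank}\,B$. Both assumptions then hold for both procedures, with $c_k=z(k)$. Indeed, $z(k)=z(l)$ would give $g(t_k)B_{k\cdot}=g(t_l)B_{l\cdot}$. Since $ug(u)$ is strictly increasing, this forces $t_k=t_l$, and then $k=l$.

\subsection{The error exponents}

A \emph{profile} is an integrable function $p\geq0$ on $\Omega$ with $sp\leq1$. It describes the observed edge density from one vertex to each part of the graph. Write $|p|:=\int p\,d\rho$. Define
\[
D(u\|m):=u\log\frac um+\frac{1-su}{s}\log\frac{1-su}{1-sm},
\]
where the second term means $m-u$ if $s=0$. The \emph{cost} of $p$ at position $x$, its \emph{embedding}, and its \emph{score} for block $k$ are
\begin{gather*}
D_x(p):=\int D(p(y)\|W(x,y))\,d\rho(y),\qquad \Psi(p):=g(|p|)\int pf\,d\rho,\\
\sigma_k(p):=\langle\Psi(p),c_k\rangle-\tfrac12\|c_k\|^2 .
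\end{gather*}
The typical profile $W(x,\cdot)$ has cost zero at $x$ and embedding $z(x)$. The highest score belongs to the center nearest to $\Psi(p)$. Define
\begin{equation}\label{I}
I:=\inf\{D_x(p):\ x\in\Omega,\ \sigma_l(p)\geq\sigma_{\tau(x)}(p)\text{ for some }l\neq\tau(x)\},
\end{equation}
and define $I^\circ$ in the same way with a strict inequality.

\begin{theorem}\label{main}
Under \textup{(A1)} and \textup{(A2)}, we have $0<I\leq I^\circ<\infty$ and the following.
\begin{enumerate}
\item[(a)] $n\,e^{-d(I^\circ+o(1))}\leq\E\Err_n\leq n\,e^{-d(I-o(1))}$.
\item[(b)] Suppose $d/\log n\to c<\infty$. If $cI>1$ then $\Pry[\Err_n=0]\to1$. If $cI^\circ<1$ then, for every $\epsilon>0$, with probability tending to one, $n^{1-cI^\circ-\epsilon}\leq\Err_n\leq n^{1-cI+\epsilon}$.
\item[(c)] $I=I^\circ$ for the adjacency procedure in every model, and for the Laplacian procedure in every sparse model. The same holds for the Laplacian procedure in a dense block model, unless for some nonempty set $E$ of blocks the point $\Psi(1_E/s)$ is equidistant from two centers of different norms.
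\end{enumerate}
\end{theorem}

Write $I_A$ and $I_L$ for the exponents of the two procedures. Whenever $I_L=I_L^\circ$, part (a) gives the criterion
\[
\frac{\E\Err_n^{\text{adjacency}}}{\E\Err_n^{\text{Laplacian}}}=e^{-d\,(I_A-I_L+o(1))}.
\]
In a block model, (\ref{I}) consists of $K(K-1)$ minimizations over $\R^K$. If $B$ is positive definite, no eigenvectors are needed. In that case $\sum_j\phi_j(k)\phi_j(l)=\delta_{kl}/\rho_k$ and $\|z(k)\|^2=H(k,k)$, so that for $|p|\geq\eta$ the scores are
\begin{equation}\label{scores}
\sigma_k^A(p)=p_k-\frac{B_{kk}}2,\qquad \sigma_k^L(p)=\frac{p_k}{\sqrt{t_k|p|}}-\frac{B_{kk}}{2t_k}.
\end{equation}

\section{Ancillary results}\label{anc}

This section uses only (A1), except where (A2) is mentioned. Norms of matrices are operator norms unless marked otherwise. A sequence of events is \emph{overwhelming} if, for every $C$, its complement has probability at most $e^{-Cd}$ for large $n$. Because $d\geq c_0\log n$, a union bound over the vertices changes only the constant $C$.

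\subsection{Bounds}

Put $g_j^*:=g(t(\xi_j))$ and $\Lambda:=\mathrm{diag}(\lambda_1,\ldots,\lambda_R)$. Let $\Phi\in\R^{n\times R}$ have rows $\phi(\xi_j)/\sqrt n$. The functions $\phi_1,\ldots,\phi_R$ are continuous, since their eigenvalues are nonzero.

For any graph on the $n$ vertices, with adjacency matrix $A'$, form $g'_j,N',U',\Sigma'$ as above. Let $Q'$ be an orthogonal matrix minimizing $\|U'Q'-\Phi\|_F$, and set
\[
Y':=\sqrt n\,U'Q',\qquad \hat\Lambda':=Q'^T\Sigma'Q',\qquad\text{so that}\quad N'Y'=Y'\hat\Lambda'.
\]
We drop the primes when $A'=A$.

\begin{lemma}\label{det}
Uniformly over all $A'$ with $\|A'-\E A\|\leq2d^{3/4}$, we have
\[
\sum_j(g'_j-g_j^*)^2=o(n),\qquad\sum_j\|Y'_j-\phi(\xi_j)\|^2=o(n),\qquad\hat\Lambda'=\Lambda+o(1),
\]
and the eigenvalues of $N'$ outside $\Sigma'$ have modulus at most $|\lambda_{R+1}|+o(1)$.
\end{lemma}

\noindent{\bf Proof:} Let $P_{ij}:=s_nW(\xi_i,\xi_j)$, including on the diagonal. Then $\|A'-P\|=o(d)$. Riemann sums of an equicontinuous family converge uniformly, so $(P\mathbf1)_j/d-t(\xi_j)\to0$ uniformly in $j$. The first claim follows because $\|(A'-P)\mathbf 1\|=o(d\sqrt n)$ and $g$ is Lipschitz.

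Let $N^*_{ij}:=H(\xi_i,\xi_j)/n$. The difference $N'-N^*$ is the sum of two matrices. The first has entries $g_i'(A'-P)_{ij}g_j'/d$ and norm $o(1)$. The second has entries $W(\xi_i,\xi_j)(g_i'g_j'-g_i^*g_j^*)/n$ and Frobenius norm $o(1)$.

Write $N^*=\Phi\Lambda\Phi^T+N_r$. The matrix $N_r$ is sampled from the continuous kernel $H-\sum_{j\leq R}\lambda_j\phi_j\otimes\phi_j$. Weak convergence gives $\Phi^T\Phi\to\Id$, $\|N_r\Phi\|\to0$, and $\mathrm{tr}\,N_r^{2m}\to\sum_{j>R}\lambda_j^{2m}$ for each $m\ge1$. Letting $m\to\infty$ shows that $\|N_r\|\leq|\lambda_{R+1}|+o(1)$. Hence $N'$ is within $o(1)$ of a matrix that acts as $\Lambda$ on the range of $\Phi$ and has norm at most $|\lambda_{R+1}|+o(1)$ on its orthogonal complement. By (A1), the remaining claims follow from Weyl's inequality and the Davis--Kahan theorem \cite{DK}. $\qed$\\

Define
\[
S_i:=\frac1d\sum_jA_{ij}\,(1,f(\xi_j))\in\R^{1+R},\qquad\Gamma(v_0,v):=g(v_0)\,v .
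\]
Note that $\Psi(p)=\Gamma(S(p))$, where $S(p):=\int p\,(1,f)\,d\rho$.

\begin{lemma}\label{lin}
For each $\epsilon>0$ it is overwhelming that
\[
\max_i\|(XQ)_i-\Gamma(S_i)\|\leq\epsilon\qquad\text{and}\qquad\sum_i\|(XQ)_i-z(\xi_i)\|^2\leq\epsilon n .
\]
Under \textup{(A2)} it is also overwhelming that the least squares centers of the rows of $XQ$ can be labeled so that $\max_k\|\hat c_k-c_k\|\leq\epsilon$.
\end{lemma}

\noindent{\bf Proof:} Fix $C$. Implied constants may depend on $C$, but not on $n$ or on the vertex. We use the following bound of Bandeira and van Handel \cite[Corollary 3.12 and Remark 3.13]{BvH}. If a symmetric matrix has independent centered entries bounded by $1$, and the variances in each row sum to at most $v$, then its norm exceeds $C_0\sqrt v+u$ with probability at most $ne^{-u^2/C_0}$, where $C_0$ is universal. Together with Chernoff's bound, this gives a constant $C_1$ such that the event
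\[
\mathcal G:=\{\|A-\E A\|\leq d^{3/4},\ \max_i\deg_i\leq C_1d\}
\]
fails with probability at most $e^{-Cd}$ for large $n$. We work on $\mathcal G$. Put $\mu:=\max_j\|Y_j\|$, which is at least $1$.

\emph{Step 1: removing a vertex.} Let $A^{(i)}$ be obtained by deleting all edges at $i$, and let $a$ be the $i$th column of $A$. Then $\|A-A^{(i)}\|=\|a\|\leq\sqrt{C_1d}$, so Lemma~\ref{det} applies to $A^{(i)}$.

Row $i$ of $(N-N^{(i)})Y$ has norm $O(\mu)$. For $j,k\neq i$, the Lipschitz property gives $|N_{jk}-N^{(i)}_{jk}|=O(d^{-2})A_{jk}(a_j+a_k)$. So row $j\ne i$ has norm $O(\mu)\,(a_j/d+(Aa)_j/d^2)$. Since $\|A\|\leq C_1d$, we obtain
\[
\|(N-N^{(i)})Y\|_F=O(\mu).
\]
Let $\Pi$ be the orthogonal projection onto the range of $Y^{(i)}$, and let $Z:=(\Id-\Pi)Y$. Then
\[
Z\hat\Lambda=N^{(i)}Z+(\Id-\Pi)(N-N^{(i)})Y .
\]
By Lemma~\ref{det}, the left side has Frobenius norm at least $(|\lambda_R|-o(1))\|Z\|_F$, while $\|N^{(i)}Z\|_F\leq(|\lambda_{R+1}|+o(1))\|Z\|_F$. Therefore
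\[
Y=Y^{(i)}O_i+Z,\qquad\|Z\|_F=O(\mu),\qquad O_i:=Y^{(i)T}Y/n=\Id+o(1).
\]
In particular, all rows of $Y^{(i)}$ have norm $O(\mu)$. Also $|g_j-g_j^{(i)}|=O(1/d)$ for $j\neq i$, and $\sum_ja_j\|Z_j\|\leq\|a\|\|Z\|_F$. It follows that
\begin{equation}\label{step1}
\frac1d\sum_jA_{ij}\,\|g_jY_j-g_j^{(i)}Y_j^{(i)}\|=o(\mu).
\end{equation}

\emph{Step 2: using independence.} Put $e_j:=\|g_j^{(i)}Y_j^{(i)}-g_j^*\phi(\xi_j)\|$ and $b:=\max(1,\max_je_j)$. These are functions of $A^{(i)}$, so they are independent of row $i$ of $A$. On $\mathcal G$ we have $b=O(\mu)$.

Condition on any $A^{(i)}$ with $\|A^{(i)}-\E A\|\leq2d^{3/4}$. By Lemma~\ref{det}, $\sum_jA_{ij}e_j/b$ is a sum of independent $[0,1]$-valued variables with mean at most $\delta_nd$, for a deterministic $\delta_n\to0$. Let $\gamma_n:=(\log(1/\delta_n))^{-1/2}$. By Chernoff's bound, the sum exceeds $\gamma_nd$ with probability at most $(e\delta_n/\gamma_n)^{\gamma_nd}$. Now $\gamma_n\to0$ and $\gamma_n\log(\gamma_n/(e\delta_n))\to\infty$. So, on the intersection of $\mathcal G$ with an overwhelming event, $d^{-1}\sum_jA_{ij}e_j=o(\mu)$ for all $i$.

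\emph{Step 3: the rows.} Combine Step 2 with (\ref{step1}) and the identity $Y\hat\Lambda=NY$. For all $i$,
\[
Y_i\hat\Lambda=\frac{g_i}d\sum_jA_{ij}\,g_j^*\phi(\xi_j)+o(\mu).
\]
The first term on the right is $O(1)$. So $\mu=O(1)+o(\mu)$, and hence $\mu=O(1)$. We have $XQ=Y|\hat\Lambda|^{1/2}$ and $\hat\Lambda^{-1}|\hat\Lambda|^{1/2}=\mathrm{sgn}(\Lambda)|\Lambda|^{-1/2}+o(1)$. This proves the first claim, and Lemma~\ref{det} gives the second.

\emph{Step 4: the centers.} We argue as in Pollard \cite{Pol}. The rows of $XQ$, and hence the cluster means, lie in a fixed ball. By the second claim, the least squares objective divided by $n$ converges to $\int\min_k\|z-c'_k\|^2d\rho$, uniformly over centers $c'_k$ in that ball. By (A2), the minimizers converge.

All $o(1)$ terms above are deterministic, and $C$ was arbitrary. $\qed$

\subsection{The large deviation principle}

\begin{theorem}\label{ldp}
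If $\xi_{i_n}\to x$, then $(XQ)_{i_n}$ satisfies the large deviation principle with speed $d$ and good rate function
\[
\mathcal I_x(w):=\inf\{D_x(p):\Psi(p)=w\}.
\]
That is, $\limsup d^{-1}\log\Pry[(XQ)_{i_n}\in F]\leq-\inf_F\mathcal I_x$ for closed $F$, and $\liminf d^{-1}\log\Pry[(XQ)_{i_n}\in O]\geq-\inf_O\mathcal I_x$ for open $O$.
\end{theorem}

\noindent{\bf Proof:} By independence and weak convergence, for each $\omega\in\R^{1+R}$,
\[
\frac1d\log\E e^{d\langle\omega,S_{i_n}\rangle}\longrightarrow L_x(\omega):=\int\frac1s\log\Big(1+sW(x,y)\big(e^{\langle\omega,(1,f(y))\rangle}-1\big)\Big)d\rho(y),
\]
with the limiting interpretation when $s=0$. The function $L_x$ is finite and differentiable everywhere. By the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}, $S_{i_n}$ satisfies the large deviation principle, with the Legendre transform $L_x^*$ as good rate function.

The function $v\mapsto\inf\{D_x(p):S(p)=v\}$ is convex. It is lower semicontinuous, because the sublevel sets of $D_x$ are closed, convex and uniformly integrable, and hence weakly compact in $L^1(\rho)$. Maximizing pointwise over $p(y)$ shows that its Legendre transform is $L_x$. It therefore equals $L_x^*$.

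The contraction principle \cite[Theorem 4.2.1]{DZ} transfers the result to $\Gamma(S_{i_n})$. By Lemma~\ref{lin}, $(XQ)_{i_n}$ is exponentially equivalent to $\Gamma(S_{i_n})$, so it obeys the same principle \cite[Theorem 4.2.13]{DZ}. $\qed$

\begin{note}\label{compact}
Since $L_x(\omega)$ is jointly continuous, $\{(x,v):L_x^*(v)\leq u\}$ is compact for each $u$. Hence $\{(x,w):\mathcal I_x(w)\leq u\}$ is compact. Also, $\mathcal I_x$ vanishes only at $z(x)$.
\end{note}

\section{Proof of Theorem \ref{main}, the error exponents}\label{pf}

Note~\ref{compact} and (A2) give $I>0$. If $\tau(x')\neq\tau(x)$, then the profile $W(x',\cdot)$ has finite cost at $x$ and scores strictly highest for $\tau(x')$. So $I^\circ<\infty$.

Label the clusters as in Lemma~\ref{lin}. Least squares assigns each row to a nearest center. By Lemma~\ref{lin} and (A2), it is overwhelming that this labeling errs on less than any fixed fraction of the vertices. It is then the labeling that defines $\Err_n$.

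\emph{Upper bounds.} Let $i_n$ be the vertex most likely to be misassigned. Along any subsequence, pass to a further one on which $\xi_{i_n}\to x$, and put $k:=\tau(x)$. By Lemma~\ref{lin} and Theorem~\ref{ldp}, the pair $((XQ)_{i_n},\hat c)$ obeys a large deviation principle whose rate at $(w,c')$ is $\mathcal I_x(w)$ if $c'=c$, and is infinite otherwise. A misassignment puts this pair in the closed set
\[
\{(w,c'):\|w-c_l'\|\leq\|w-c_k'\|\text{ for some }l\neq k\}.
\]
So its probability is at most $e^{-d(I-o(1))}$. This is the upper bound in (a), and Markov's inequality gives the upper bounds in (b).

\emph{Lower bounds.} Fix $\epsilon>0$. Choose $x$, $p$ and $l$ with $\sigma_l(p)>\sigma_{\tau(x)}(p)$ and $D_x(p)<I^\circ+\epsilon$. Every neighborhood of $x$ contains a positive fraction of the positions. So there are vertex sets $V_n$ with $|V_n|=o(n)$ and $|V_n|=n^{1-o(1)}$ whose positions converge uniformly to $x$.

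For $i\in V_n$, define $S_i'$ like $S_i$, but summing only over $j\notin V_n$. The vectors $S_i'$ are independent. They have the same limit $L_x$ as in Theorem~\ref{ldp}. So, for any fixed open ball around $S(p)$ and all large $n$, each $S_i'$ falls in the ball with probability at least $e^{-d(I^\circ+2\epsilon)}$.

The expected number of neighbors of $i$ in $V_n$ is $o(d)$. By Chernoff's bound, it is overwhelming that $\max_{i\in V_n}\|S_i-S_i'\|$ is below any fixed constant. If the ball is small enough, Lemma~\ref{lin} now shows that, on an overwhelming event, every $i\in V_n$ with $S_i'$ in the ball is misassigned. On that event $\Err_n$ is at least a sum of independent indicators whose mean is at least $n^{1-o(1)}e^{-d(I^\circ+2\epsilon)}$. Taking expectations completes (a), and Chebyshev's inequality completes (b).

\emph{Part (c).} Suppose that $k=\tau(x)$, $\sigma_l(p)=\sigma_k(p)$ and $D_x(p)<\infty$. We must make the inequality strict at an arbitrarily small extra cost. Put
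\[
h:=\langle f,c_l-c_k\rangle,\qquad\beta:=\tfrac12(\|c_l\|^2-\|c_k\|^2),\qquad m(p):=\int ph\,d\rho-\frac{\beta}{g(|p|)} .
\]
Then $\sigma_l-\sigma_k$ has the sign of $m$. Let $q:=W(x',\cdot)$ with $\tau(x')=l$, so that $m(q)>0$. If $m$ is concave on the segment from $p$ to $q$, a small step toward $q$ suffices, because $D_x$ is convex and finite at both ends. This covers the adjacency procedure and the case $\beta=0$.

For the Laplacian, take $\eta<\min W$, so that $h$ and $\beta$ do not depend on $\eta$. Take also $\eta\|h\|_\infty^2<\beta^2$ for every pair $k,l$ with $\beta\neq0$. For such a pair, $m$ has the sign of $-\beta$ whenever $|p|\leq\eta$. This shows that $I_L$ and $I_L^\circ$ do not depend on $\eta$. It also shows that our $p$ has $|p|>\eta$, where $m(p)=\int ph\,d\rho-\beta\sqrt{|p|}$. There are three cases.
\begin{itemize}
\item If $\beta<0$, then $m$ is concave on the segment from $p$ to $q$.
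\item If $\beta>0$ and $s=0$, then $m((1+\epsilon)p)>0$, and the cost is continuous in $\epsilon$.
\item If $\beta>0$ in a dense block model, our hypothesis says that $p$ is not a corner of $[0,1/s]^K$. So some coordinate can move in both directions. As $m$ is strictly convex in that coordinate, one direction makes $m$ positive, and the cost is continuous. $\qed$
\end{itemize}

\begin{note}\label{plain}
Let $\kappa:=\min_xD_x(0)$, which is $\min t$ in a sparse model. For any $\epsilon>0$ and small enough $\eta$, the floor changes $N$ with probability at most $ne^{-d(\kappa-\epsilon)}$ for large $n$.
\end{note}

\noindent{\bf Proof:} For $u>0$, Chernoff's bound gives $\Pry[\deg_i<\eta d]\leq\exp\big(d\,(u\eta+L_{\xi_i}(-u,0)+o(1))\big)$. As $u\to\infty$, $L_x(-u,0)\to-D_x(0)$ uniformly in $x$. Choose $u$ large and then $\eta$ small. $\qed$\\

So Theorem~\ref{main}(b) holds for the Laplacian without a floor whenever $c\kappa>1$, that is, above the threshold for isolated vertices. Likewise, if $d/\log n\to\infty$ and $I_L=I_L^\circ<\kappa$, that Laplacian fails to recover the blocks exactly with probability $e^{-d(I_L+o(1))}$.

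\section{Which matrix is better with least squares}\label{secls}

\begin{theorem}\label{ls}
Consider the following block models.
\begin{enumerate}
\item[(a)] Let $B$ have diagonal entries $a$ and off-diagonal entries $b<a$, with $s(a+b)\leq1$. Let $\rho_1\leq\rho_2\leq\cdots\leq\rho_K$. Then $I_A\geq I_L$, with equality if all blocks have the same size. If $\rho_1<\rho_2$, then $I_A>I_L^\circ$.
\item[(b)] In every sparse model with $\mathrm{rank}\,B=1$, we have $I_L>I_A$.
\item[(c)] Let $s=0$, $\rho=(\frac12,\frac12)$ and $B=\left[\begin{smallmatrix}a+\alpha&b\\b&a-\alpha\end{smallmatrix}\right]$ with $a>b$. Then $I_L>I_A$ for all sufficiently small $\alpha\neq0$.
\end{enumerate}
\end{theorem}

Parts (a) and (c) show that the source of unequal degrees matters. Near the symmetric sparse model, the Laplacian helps if degrees differ because of the edge densities, and it hurts if they differ because of the block sizes.

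Let $\theta(m):=\log\frac m{1-sm}$ and $\psi(\theta):=s^{-1}\log(1+se^\theta)$, with $\psi(\theta)=e^\theta$ if $s=0$. Then $\partial_uD(u\|m)=\theta(u)-\theta(m)$. We will twice use the inequality
\begin{equation}\label{log}
\log r>2(r-1)/(r+1)\qquad(r>1).
\end{equation}

\noindent{\bf Proof of (a):} By (\ref{scores}), the adjacency procedure prefers $l$ to $k$ when $p_l\geq p_k$. For a vertex of block $k$, the least cost of this is $F(\rho_k,\rho_l)$, where
\[
F(\alpha,\beta):=\min_u\,[\alpha D(u\|a)+\beta D(u\|b)]=\alpha\psi(\theta(a))+\beta\psi(\theta(b))-(\alpha+\beta)\,\psi\Big(\frac{\alpha\theta(a)+\beta\theta(b)}{\alpha+\beta}\Big).
\]
The first expression shows that $F$ increases in each argument.

We claim that $F(\alpha,\beta)\leq F(\beta,\alpha)$ for $\alpha\leq\beta$. Write $\theta(a)=\bar\theta+y_0$ and $\theta(b)=\bar\theta-y_0$. Put $\chi(y):=\psi(\bar\theta+y)-\psi(\bar\theta-y)$ and $\nu:=(\beta-\alpha)/(\alpha+\beta)$. Then
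\[
F(\beta,\alpha)-F(\alpha,\beta)=(\alpha+\beta)\,[\nu\chi(y_0)-\chi(\nu y_0)].
\]
If $s=0$, then $\psi''$ is increasing. If $s>0$, then $\psi''$ is symmetric and unimodal about $-\log s$, and $s(a+b)\leq1$ means that $\bar\theta\leq-\log s$. In both cases $\chi$ is convex on $[0,\infty)$ with $\chi(0)=0$, which proves the claim.

Hence $I_A=F(\rho_1,\rho_2)$. It is attained by a vertex of block $1$ with a profile $p=(u,u,b,\ldots,b)$, where $b<u<a$. We evaluate the Laplacian scores at this same profile:
\[
\sigma_2^L(p)-\sigma_1^L(p)=\big(t_2^{-1/2}-t_1^{-1/2}\big)\Big[\frac u{\sqrt{|p|}}-\frac a2\big(t_1^{-1/2}+t_2^{-1/2}\big)\Big].
\]
Here $t_k=b+\rho_k(a-b)$, so $t_1\leq t_2$. With $\gamma:=\rho_1+\rho_2$ we have
\[
|p|/u=\gamma+(1-\gamma)b/u\geq\gamma+(1-\gamma)b/a\geq t_2/a .
\]
Thus $u^2/|p|<a^2/t_2$, and the bracket is negative. So $\sigma_2^L(p)\geq\sigma_1^L(p)$, which gives $I_L\leq I_A$.

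If $\rho_1<\rho_2$, the inequality between the scores is strict. It survives a small step from $p$ toward $B_{1\cdot}$, and this step strictly lowers the cost. So $I_L^\circ<I_A$. If all blocks have the same size, both procedures simply compare $p_l$ with $p_k$. $\qed$\\

\noindent{\bf Proof of (b):} For the Laplacian, $\phi_1$ is proportional to $\sqrt t$, so $f$ is constant. The procedure therefore compares $\sqrt{|p|}$ with the numbers $\sqrt{t_k}$. By Jensen's inequality, the least cost of $|p|=u$ in block $k$ is $D(u\|t_k)$.

Between consecutive values $t_l<t_k$, the decision boundary is $u_{kl}:=(\sqrt{t_k}+\sqrt{t_l})^2/4$. By (\ref{log}) with $r^2=t_k/t_l$,
\[
D(u_{kl}\|t_l)-D(u_{kl}\|t_k)=u_{kl}\log(t_k/t_l)-(t_k-t_l)>0 .
\]
So $I_L=D(u_{kl}\|t_k)$ for some consecutive pair.

For the adjacency procedure, $\Psi$ is linear, so the profile $(B_{k\cdot}+B_{l\cdot})/2$ has equal scores for $k$ and $l$. This profile is proportional to $B_{k\cdot}$, so its cost is $D(\frac{t_k+t_l}2\|t_k)$. Since $u_{kl}<\frac{t_k+t_l}2<t_k$, this cost is less than $I_L$. $\qed$\\

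\noindent{\bf Proof of (c):} Both exponents scale linearly with $B$, so take $b=1$ and $a=r^2$ with $r>1$. For either procedure, let $G(\alpha)$ be the least cost for a vertex of block $1$ to have $\sigma_2\geq\sigma_1$. By symmetry, $I=\min(G(\alpha),G(-\alpha))$.

At $\alpha=0$ the constraint is $p_1\leq p_2$, the unique minimizer is $(r,r)$, and $G(0)=(r-1)^2/2$. Profiles with small $|p|$ cost nearly $(r^2+1)/2$, so the floor plays no role. For small $\alpha$, the minimizers lie near $(r,r)$ on the curve $\sigma_1=\sigma_2$. There the curve has the form $p_1-p_2=u(\alpha,p_1+p_2)$, with $u$ smooth and $u(0,\cdot)=0$. The cost is $\frac12D(p_1\|a+\alpha)+\frac12D(p_2\|1)$, so the envelope theorem gives
\[
G'(0)=\tfrac12(u_0-u')\log r,\qquad u_0:=\frac{1-1/r}{\log r},\qquad u':=\partial_\alpha u(0,2r).
\]
Thus $I=G(0)-\frac12|u_0-u'|\,|\alpha|\log r+o(\alpha)$. Differentiating (\ref{scores}), with $t_{1},t_2=(r^2+1\pm\alpha)/2$, yields
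\[
u'_A=1,\qquad u'_L=\frac r{r^2+1}+\frac{\sqrt{2r}}{(r^2+1)^{3/2}} .
\]
Each term of $u_L'$ is below $\frac12$, so $u'_L<1$. Also $u_L'>1/r$, since this is equivalent to $2r^3>r^2+1$. Finally, $1/r>2u_0-1$ by (\ref{log}). Hence $|u_0-u_L'|<1-u_0=|u_0-u'_A|$. $\qed$

\section{Which matrix is better with the best rounding}\label{secbest}

We now separate the quality of an embedding from that of least squares. Let $W$ have finite rank $R$. We no longer assume (A2).

A \emph{rounding rule} consists of disjoint open sets $O_1,\ldots,O_K\subset\R^R$ with dense union. It errs at vertex $i$ if $(XQ)_i\notin O_{\tau(\xi_i)}$. A rule may depend on the true parameters, but not on $n$. Its \emph{exponent} is the lower limit of $-d^{-1}\log(\text{expected fraction of errors})$. Let $J_A$ and $J_L$ be the suprema of this exponent over all rules, for the two embeddings.

Define the spaces of functions
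\[
\mathcal S_A:=\mathrm{span}\{W(x,\cdot):x\in\Omega\},\qquad\mathcal S_L:=\{h/t:h\in\mathcal S_A\}.
\]
For a subspace $\mathcal S\subset L^2(\rho)$ of continuous functions, put
\begin{align*}
J_{\mathcal S}(x,x')&:=\inf\Big\{\max(D_x(p),D_{x'}(p')):\ \textstyle\int(p-p')h\,d\rho=0\text{ for all }h\in\mathcal S\Big\},\\
\mathcal C(x,x')&:=\inf_p\max(D_x(p),D_{x'}(p)).
\end{align*}
Let $\mathcal C$ be the infimum of $\mathcal C(x,x')$ over $\tau(x)\neq\tau(x')$. In a block model, $\mathcal C$ is the Chernoff information available to an observer who knows the blocks of all other vertices. In the logarithmic regime it is the Chernoff--Hellinger divergence, which determines when exact recovery is possible by any method \cite{AS}.

\begin{theorem}\label{best}
We have $J_A=\inf_{\tau(x)\neq\tau(x')}J_{\mathcal S_A}(x,x')$ and $J_L=\inf_{\tau(x)\neq\tau(x')}J_{\mathcal S_L}(x,x')$. For either space $\mathcal S$, we have $J_{\mathcal S}(x,x')\leq\mathcal C(x,x')$, with equality if and only if $\mathcal S$ contains the log odds ratio
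\[
\ell:=\theta(W(x,\cdot))-\theta(W(x',\cdot)).
\]
\end{theorem}

The idea that a spectral method is optimal when its eigenvectors span the likelihood weights appears in Dhara et al.~\cite{DGMS}. Theorem~\ref{best} gives the converse, the size of the loss, and the corresponding space for the Laplacian.\\

\noindent{\bf Proof:} Fix one procedure and put $T(p):=\int pf\,d\rho$. The coordinates of $f$ form a basis of $g(t)^2\mathcal S_A$, which is the space $\mathcal S$ of that procedure. For the adjacency procedure, $\Psi=T$.

For the Laplacian, $1\in\mathcal S_L$ because $t\in\mathcal S_A$. So $|p|=\langle e,T(p)\rangle$ for a fixed vector $e$, and $\Psi=g(\langle e,T\rangle)T$. Since $ug(u)$ increases strictly to infinity, $v\mapsto g(\langle e,v\rangle)v$ is a homeomorphism of the half-space $\{\langle e,v\rangle\geq0\}$ onto itself. In both cases, therefore,
\[
J_{\mathcal S}(x,x')=\inf_w\max(\mathcal I_x(w),\mathcal I_{x'}(w)).
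\]
Let $J$ be the infimum of this quantity over $\tau(x)\neq\tau(x')$.

For $\epsilon>0$, the $K$ sets $\{w:\mathcal I_x(w)\leq J-\epsilon\text{ for some }x\in\tau^{-1}(k)\}$ are disjoint. They are compact by Note~\ref{compact}. Enlarge them to a rounding rule. By Theorem~\ref{ldp} and the subsequence argument of Section~\ref{pf}, this rule has exponent at least $J-\epsilon$.

Conversely, let $r_x(v):=\inf\{D_x(p):T(p)=v\}$. These functions are convex and have a common domain. The domain has nonempty interior, since it contains a neighborhood of $T(W(x,\cdot))$. Choose $x,x'$ in different blocks and $v$ with $r_x(v),r_{x'}(v)<J+\epsilon$. By convexity we may move $v$ into the interior while keeping both inequalities, and there both functions are continuous. Hence $\mathcal I_x$ and $\mathcal I_{x'}$ are both below $J+\epsilon$ on a nonempty open set.

For any rule, this open set meets some $O_k$, and one of $x,x'$ is not in block $k$. Take $n^{1-o(1)}$ vertices whose positions converge to that point. By Theorem~\ref{ldp}, each lands in $O_k$ with probability at least $e^{-d(J+2\epsilon)}$ for large $n$. So no rule has exponent above $J$.

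For the last claim we may assume $\ell\neq0$. For $0\le u\le1$, define $p^*$ by $\theta(p^*)=\theta(W(x,\cdot))-u\ell$. By the intermediate value theorem, some $u\in(0,1)$ gives $D_x(p^*)=D_{x'}(p^*)=:D^*$. The gradients of $D_x$ and $D_{x'}$ at $p^*$ are $-u\ell$ and $(1-u)\ell$. By convexity,
\[
(1-u)D_x(p)+uD_{x'}(p')\geq D^*+u(1-u)\int(p'-p)\,\ell\,d\rho .
\]
Thus $\mathcal C(x,x')=D^*$, and $J_{\mathcal S}(x,x')=D^*$ if $\ell\in\mathcal S$. If $\ell\notin\mathcal S$, let $h\neq0$ be the component of $\ell$ orthogonal to $\mathcal S$. For small $\epsilon>0$, the profiles $p=p^*+\epsilon h$ and $p'=p^*-\epsilon h$ are admissible, and both cost less than $D^*$. $\qed$

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(a)] In every block model with $B$ invertible, $J_A=J_L=\mathcal C$.
\item[(b)] If $t$ is constant, then $J_A=J_L$.
\item[(c)] Let $s=0$ and $W(x,y)=w(x)w(y)B_{\tau(x)\tau(y)}$, where $B$ is invertible and $w$ is nonconstant on each block. Then $J_A<J_L=\mathcal C$.
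\item[(d)] There is a dense two-block model with $J_L<J_A=\mathcal C$.
\end{enumerate}
\end{corollary}

\noindent{\bf Proof:} In (a), both spaces are $\R^K$. In (b), the two spaces coincide.

In (c), $\mathcal S_L$ consists of the functions that are constant on blocks, and $\mathcal S_A=w\,\mathcal S_L$. For $\tau(x)\neq\tau(x')$, the function $\ell$ is constant on blocks. It is nonzero because the rows of $B$ are not proportional. So $\ell\in\mathcal S_L\setminus\mathcal S_A$. The infimum defining $\mathcal C$ is attained, by continuity and compactness, so $J_A<\mathcal C$.

For (d), take $s=1$ and $B=vv^T$ with $v=(y,y/2)^T$ and $0<y<1$. Then $\mathcal S_A$ is spanned by $(2,1)$ and $\mathcal S_L$ by $(1,1)$. The ratio
\[
\frac{\ell_1}{\ell_2}=\frac{\theta(y^2)-\theta(y^2/2)}{\theta(y^2/2)-\theta(y^2/4)}
\]
tends to $1$ as $y\to0$ and to infinity as $y\to1$. For some $y$ it equals $2$. $\qed$

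\section{A worked example}

Consider the block model
\[
K=2,\qquad\rho=\begin{bmatrix}.3\\.7\end{bmatrix},\qquad B=\begin{bmatrix}4&1\\1&4\end{bmatrix},\qquad d=c\log n .
\]
The proof of Theorem~\ref{ls}(a) gives $I_A=1.9-4^{0.3}\approx0.384$. For the Laplacian, $t=(1.9,3.1)$. By (\ref{scores}), the profile $(1.78,1.40)$ scores higher for block $2$, and its cost in block $1$ is below $0.284$. So $I_L<0.284$.

For $2.61\leq c\leq3.5$, with probability tending to one, the adjacency procedure therefore recovers the blocks exactly, while the Laplacian procedure misassigns polynomially many vertices. Since $c\kappa=1.9c>1$, this also holds without the floor. By Corollary~\ref{cor}(a), the two embeddings are equally informative here. The whole difference comes from where least squares draws its boundary.

We can also test the Gaussian surrogate in its own setting, $s_n=1$. For two equal blocks with within-block probability $a$ and between-block probability $b<a$, it strictly prefers the Laplacian when $3a(1-a)+3b(1-b)>8ab$ \cite{CTP}. This holds for all small $a$ and $b$, and by continuity the preference persists for slightly unequal blocks. For those models the best rules tie, by Corollary~\ref{cor}(a), and least squares strictly favors the adjacency matrix, by Theorem~\ref{ls}(a).

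\section{Discussion}

The choice between the two matrices involves two separate effects. The first is the information that an embedding retains, which is governed by the spaces $\mathcal S_A$ and $\mathcal S_L$. In block models it can differ only when $B$ is rank deficient. The second is the placement of the least squares boundary, which depends on the weighting of the eigenvectors. Theorem~\ref{ls} concerns the weighting $|\Sigma|^{1/2}$ of \cite{FSTVP,TP}, whereas Theorem~\ref{best} is unaffected by invertible linear changes of the embedding. Theorem~\ref{main}(a) and (b) allow any bounded Lipschitz normalizer, including the regularized Laplacians $g(u)=(u+u_0)^{-1/2}$ with $u_0>0$.

Several cases are not covered. We have not treated degrees of smaller order than $\log n$, directed graphs, or kernels with zeros. For the Laplacian in dense nonparametric models, and in the exceptional block models of Theorem~\ref{main}(c), we prove the two bounds but not that $I=I^\circ$. Finally, (A1) allows $R$ to be below the rank but not above it. Fishkind et al.\ showed that overestimating the rank preserves consistency, and it would be interesting to know how much it changes the exponent.

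\end{document}
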